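# $N$-Koszul Artin–Schelter regular algebras with $N\ge 3$ are cubic of dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N\ge3$. We classify, over any field, the $N$-Koszul algebras of finite global dimension and subexponential growth. Apart from $k$ and $k[x]$, they are the cubic Artin–Schelter regular algebras of dimension three and one family of non-noetherian algebras with the same Hilbert series. In particular there are no other $N$-Koszul Artin–Schelter regular algebras. This was previously known only under a conjectural hypothesis on the Hilbert series. We also show that an $N$-Koszul algebra of finite global dimension with $n$ generators has growth rate at least $n/\rho_N$, for an explicit constant $\rho_N$ tending to $1$. The main observation is that the Betti numbers define a meromorphic function which omits the $N$-th roots of unity.

## 1. Introduction

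Let $k$ be a field and let $A=\bigoplus_{m\ge0}A_m$ be a connected, locally finite graded $k$-algebra. Throughout, $N\ge3$. Put $\nu(2j)=jN$ and $\nu(2j+1)=jN+1$. Following Berger [Be], $A$ is *$N$-Koszul* if $\operatorname{Tor}^A_i(k,k)$ is concentrated in degree $\nu(i)$ for every $i$. We write

$$n=\dim A_1,\qquad h_A(t)=\sum_m(\dim A_m)t^m,\qquad \gamma(A)=\limsup_m(\dim A_m)^{1/m}.$$

The algebra has *subexponential growth* if $\gamma(A)\le1$. It is *Artin–Schelter (AS) regular* if it has finite global dimension $d$ and polynomial growth, and $\operatorname{Ext}^i_A(k,A)$ is zero for $i\ne d$ and one-dimensional for $i=d$. The *cubic* AS regular algebras of dimension three are those with two generators and two cubic relations. They are $3$-Koszul noetherian domains, and they are classified [AS, ATV1, ATV2].

There is a substantial general theory of $N$-Koszul AS regular algebras; see for example [BM, DV, MS]. Yet for $N\ge3$ the cubic algebras have been the only known examples besides $k$ and $k[x]$. Kabbaj [Ka] asked whether others exist.

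### Previous results

The known results assume that $A$ has the Hilbert series of a weighted polynomial ring:

$$h_A(t)=\prod_{i=1}^m(1-t^i)^{-n_i},\qquad n_i\in\mathbb Z_{\ge0}. \tag{H}$$

Let $A$ be $N$-Koszul of finite global dimension $d$, with $n\ge2$, and assume (H).

- Kabbaj [Ka] proved that $N$ is prime, $d\equiv3 \pmod 4$ and $d\ge(2^N-4)/N+1$.
- Nakamura [Na] proved that $N=d=3$ if the pole of $h_A$ at $1$ has order greater than $(21d+1)/22$.
- Chen and Liu [CL] proved that $N=d=3$ with no assumption on the pole.

Whether every AS regular algebra satisfies (H) is an open problem [Ro, Question 3.3]. As Chen and Liu point out, Kabbaj's question therefore remained open.

### New results

We remove (H). To state the classification, call a nonzero homogeneous quadratic element $g\in k\langle x,y\rangle$ *admissible* if the monomials $y^ix^j$ form a basis of $k\langle x,y\rangle/(g)$. For example, $xy-\lambda yx$ is admissible for every $\lambda\in k$. Put

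$$A_g=k\langle x,y\rangle/(xg,\ gy).$$

An $N$-Koszul algebra of finite global dimension with $n\le1$ is $k$ or $k[x]$, so we assume $n\ge 2$.

**Theorem 1.1.** *Let $A$ be $N$-Koszul of finite global dimension, with $N\ge3$ and $n\ge2$. The following are equivalent.*

(a) *$A$ has subexponential growth.*

(b) *$N=3$, $\operatorname{gldim}A=3$, and $h_A(t)=(1-t)^{-2}(1-t^2)^{-1}$.*

(c) *$A$ is a cubic AS regular algebra of dimension three, or $A\cong A_g$ for an admissible $g$.*

*For every admissible $g$, the algebra $A_g$ is $3$-Koszul of global dimension three. It is not AS regular, not a domain, and neither left nor right noetherian.*

Left or right noetherian connected graded algebras have subexponential growth [SZ]. So we obtain an unconditional answer to Kabbaj's question.

**Corollary 1.2.** *Let $A$ be $N$-Koszul with $N\ge3$ and $n\ge2$. Suppose that $A$ is AS regular, or that $A$ is left or right noetherian of finite global dimension. Then $A$ is a cubic AS regular algebra of dimension three.*

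Kabbaj conjectured that finite global dimension and (H) already force $A$ to be a cubic AS regular algebra [Ka, Conjecture 1.3]. Theorem 1.1 shows that the algebras $A_g$ are exactly the exceptions. We do not claim these examples as new: cubic algebras with the Hilbert series in (b) were classified by Iyudu and Shkarin [IS]. The essential new implication is (a)$\Rightarrow$(b).

Our second theorem is quantitative, and it does not require finite global dimension. Let

$$\beta_i=\dim\operatorname{Tor}_i^A(k,k),\qquad \delta(A)=\limsup_i\beta_i^{1/\nu(i)},\qquad 
\rho_N=\frac{\Gamma(1+\frac1N)\,\Gamma(\frac12-\frac1N)}{\Gamma(1-\frac1N)\,\Gamma(\frac12+\frac1N)}.$$

Since $\Gamma'/\Gamma$ is increasing on $(0,\infty)$, the sequence $\rho_N$ decreases, and its limit is $1$. Its first values are

$$\rho_3=\frac{\sqrt3\,\Gamma(1/3)^6}{2^{8/3}\pi^3}=3.2519\ldots,\qquad \rho_4=\frac{\Gamma(1/4)^4}{8\pi^2}=2.1884\ldots,\qquad \rho_5=1.817\ldots \tag{1}$$

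**Theorem 1.3.** *Let $A$ be any $N$-Koszul algebra with $N\ge3$.*

(i) *We have $\max\{\gamma(A),\delta(A)\}\ge n/\rho_N$. In particular, if $A$ has finite global dimension, then*
$$n/\rho_N\le\gamma(A)\le n .$$

(ii) *If $n\ge2$ and both sequences $(\dim A_m)$ and $(\beta_i)$ are polynomially bounded, then $N=3$ and $n=2$.*

Polynomial rings show that nothing similar holds for $N=2$.

### Method

As in [Ka, CL], we split $1/h_A$ according to exponents modulo $N$, writing $1/h_A(t)=G(t^N)-tH(t^N)$. On a disc about $0$ where this series converges and has no zero, the function $tH(t^N)/G(t^N)$ omits all $N$-th roots of unity. There are at least three of these, so Landau's theorem bounds the derivative at $0$, which is $n$.

The sharp form of this bound leaves only $(N,n)=(3,2),(3,3),(4,2)$. In the last two cases integrality determines the function uniquely, and classical identities of Jacobi and Gauss identify it and exclude it. The case $(3,2)$ is settled by multilinear algebra.

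Landau-type theorems for holomorphic functions omitting the roots of unity appear in [KR]. The idea of combining a uniformization radius with integrality of coefficients is central to [CDT].

## 2. Preliminaries

We omit tensor signs inside the tensor algebra $T(V)$. We use the following standard facts from [Be].

An $N$-Koszul algebra has the form $A=T(V)/(R)$ with $V=A_1$ and $R\subset V^N$. Put $W_m=V^m$ for $m<N$, and

$$W_m=\bigcap_{i+N+j=m}V^iRV^j\qquad(m\ge N).$$

The minimal resolution of the left module $k$ has terms $A\otimes W_{\nu(i)}$. Its differentials are induced by the inclusions $W_{\nu(i)}\subset V^{\nu(i)-\nu(i-1)}W_{\nu(i-1)}$. The symmetric statement holds for right modules.

Thus $\beta_i=\dim W_{\nu(i)}$, and $A$ has finite global dimension if and only if $W_m=0$ for large $m$. Taking Euler characteristics gives

$$h_A(t)\,c_A(t)=1,\qquad c_A(t):=\sum_i(-1)^i\beta_it^{\nu(i)}=1-nt+\beta_2t^N-\beta_3t^{N+1}+\cdots. \tag{2}$$

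For $N=3$ we also need Berger's *extra condition*

$$RV^2\cap V^2R\subset VRV. \tag{3}$$

To see it, consider the resolution in degree $5$. The kernel of $A_2\otimes R\to A_4\otimes V$ is $V^2R\cap(RV^2+VRV)$. By exactness it equals $VW_4$, which is contained in $VRV$.

## 3. Omitted values and the proof of Theorem 1.3

Let $D_s=\{t\in\mathbb C:|t|<s\}$. Let $\mu_N$ be the set of complex $N$-th roots of unity, and let $\Omega_N=\mathbb P^1(\mathbb C)\setminus\mu_N$.

The next lemma is classical; compare [Go, §III.1] and [CDT, §5.1]. We recall the derivation because the exact constant matters.

**Lemma 3.1.** *There is a holomorphic covering map $p:D_{\rho_N}\to\Omega_N$ with $p(0)=0$ and $p'(0)=1$.*

*Proof.* Put $\varepsilon=1/N$ and

$$\sigma(u)=u^{\varepsilon}\,\frac{{}_2F_1(\frac12,\frac12+\varepsilon;1+\varepsilon;u)}{{}_2F_1(\frac12,\frac12-\varepsilon;1-\varepsilon;u)}.$$

This is a ratio of two solutions of a hypergeometric equation whose exponent differences at $0,1,\infty$ are $\varepsilon,0,\varepsilon$.

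We apply Schwarz's theory of triangle functions [Ne, Chapters V–VI]. The function $\sigma$ maps the upper half-plane conformally onto a circular triangle with angles $\pi/N,0,\pi/N$. The angle sum is less than $\pi$, so the three sides are orthogonal to a common circle. Repeated reflections of the triangle tile the disc bounded by that circle. The inverse of $\sigma$ extends to a branched covering $J$ from this disc onto $\mathbb P^1\setminus\{1\}$. It has ramification index $N$ at every point above $0$ and $\infty$, and it is unramified elsewhere.

The two sides through $\sigma(0)=0$ are straight, so the disc is centred at $0$. The vertex $\sigma(1)$ has angle zero, so it lies on the boundary circle. Gauss's formula

$${}_2F_1(a,b;a+b;u)\sim\frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b)}\log\frac1{1-u}\qquad(u\to1^-)$$

gives $\sigma(1)=\rho_N$. Hence the disc is $D_{\rho_N}$.

All zeros and poles of $J$ have order $N$, and $J(z)=z^N+\cdots$. So $J=p^N$ for a meromorphic function $p(z)=z+\cdots$ on $D_{\rho_N}$. The map $u\mapsto u^N$ is a branched covering $\Omega_N\to\mathbb P^1\setminus\{1\}$ with the same ramification indices as $J$. Therefore $p$ is an unbranched covering of $\Omega_N$. ∎

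**Lemma 3.2.** *Let $n$ be a positive integer.*

(i) *If $\varphi:D_s\to\Omega_N$ is holomorphic and $\varphi(t)=nt+O(t^2)$, then $ns\le\rho_N$.*

(ii) *If $\rho_N-n^2/\rho_N<\frac12$, then at most one holomorphic map $\varphi:D_1\to\Omega_N$ has Taylor series in $nt+t^2\mathbb Z[[t]]$.*

*Proof.* Lift $\varphi$ to $\psi:D_s\to D_{\rho_N}$ with $p\circ\psi=\varphi$ and $\psi(0)=0$. Then $\psi'(0)=n$, and (i) is the Schwarz lemma.

For (ii) we use Wiener's inequality: if $f=\sum f_jt^j$ satisfies $|f|\le1$ on $D_1$, then $|f_j|\le1-|f_0|^2$ for all $j\ge1$. To prove it, average $f(\zeta t)$ over $\zeta\in\mu_j$. The result is a function $f_0+f_ju+\cdots$ of $u=t^j$ that is bounded by $1$, and the Schwarz–Pick lemma applies.

Take $s=1$ and $f=\psi/(\rho_Nt)$, which is bounded by $1$ by the Schwarz lemma. The Taylor coefficients of $\psi$ then satisfy

$$|\psi_m|\le\rho_N-n^2/\rho_N<\tfrac12\qquad(m\ge2). \tag{4}$$

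Suppose that $\varphi\ne\tilde\varphi$ are two maps as in (ii), with lifts $\psi,\tilde\psi$. Then $\varphi-\tilde\varphi=e\,t^m+O(t^{m+1})$ for some $m\ge2$ and some nonzero integer $e$. The local inverse of $p$ is $z+O(z^2)$, so $\psi-\tilde\psi=e\,t^m+O(t^{m+1})$ as well. This contradicts (4). ∎

Say that a series $c\in\mathbb Z[[t]]$ has *type $(N,n)$* if $c=1-nt+\cdots$ and every exponent occurring in $c$ is congruent to $0$ or $1$ modulo $N$. Write $c=c_0+c_1$ according to these two residue classes, and put

$$\varphi_c=-c_1/c_0\in nt+t^2\mathbb Z[[t]].$$

For every $\zeta\in\mu_N$ we have

$$c(\zeta t)=c_0(t)+\zeta c_1(t)=c_0(t)\bigl(1-\zeta\varphi_c(t)\bigr). \tag{5}$$

**Lemma 3.3.** *If a series $c$ of type $(N,n)$ converges and has no zero on $D_s$, then $\varphi_c$ defines a holomorphic map $D_s\to\Omega_N$.*

*Proof.* Both $c_0$ and $c_1$ converge on $D_s$, so $\varphi_c$ is meromorphic there. If $\varphi_c(t_0)=\zeta^{-1}$ for some $\zeta\in\mu_N$, then $c(\zeta t_0)=0$ by (5). ∎

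**Proof of Theorem 1.3.** We may assume $n\ge1$. By (2), $c_A$ has type $(N,n)$. Let $s>0$ satisfy $s\cdot\max\{\gamma(A),\delta(A)\}\le1$. Both $h_A$ and $c_A$ converge on $D_s$, and their product is $1$. So $c_A$ has no zero there. Lemmas 3.3 and 3.2(i) give $ns\le\rho_N$, which proves the first assertion of (i). The second follows because $\delta(A)=0$ in finite global dimension and $\dim A_m\le n^m$.

Under the hypotheses of (ii) we may take $s=1$, so $2\le n\le\rho_N$. By (1),

$$(N,n)\in\{(3,2),\ (3,3),\ (4,2)\}.$$

Suppose that $(N,n)$ is $(3,3)$ or $(4,2)$. Then Lemma 3.2(ii) applies, because

$$\rho_3-9/\rho_3=0.484\ldots<\tfrac12,\qquad \rho_4-4/\rho_4=0.360\ldots<\tfrac12 .$$

In the two cases define $\theta$ by the identities of Jacobi and Gauss, respectively [HW, Chapter XIX]:

$$\theta(t)=\prod_{m\ge1}(1-t^m)^3=\sum_{j\ge0}(-1)^j(2j+1)t^{j(j+1)/2}\qquad\text{if }(N,n)=(3,3),$$

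$$\theta(t)=\prod_{m\ge1}\frac{1-t^m}{1+t^m}=\sum_{j\in\mathbb Z}(-1)^jt^{j^2}\qquad\text{if }(N,n)=(4,2).$$

Triangular numbers are $0$ or $1$ modulo $3$, and squares are $0$ or $1$ modulo $4$. So $\theta$ has type $(N,n)$. The product shows that $\theta$ has no zero on $D_1$. By Lemmas 3.3 and 3.2(ii), $\varphi_{c_A}=\varphi_\theta$. Now (5) gives

$$\frac{\theta(\zeta t)}{\theta(t)}=\frac{c_A(\zeta t)}{c_A(t)}=c_A(\zeta t)\,h_A(t)\qquad(\zeta\in\mu_N). \tag{6}$$

The coefficients of $c_A$ and $h_A$ are polynomially bounded. Hence the right side of (6) is $O((1-t)^{-K})$ as $t\to1^-$, for some $K$.

Let $0<t<1$. If $N=3$, take $\zeta=e^{2\pi i/3}$. Since $|1-\zeta^mt^m|\ge1$ when $3\nmid m$,

$$\left|\frac{\theta(\zeta t)}{\theta(t)}\right|\ge\prod_{3\nmid m}(1-t^m)^{-3}.$$

If $N=4$, take $\zeta=-1$. Then

$$\frac{\theta(-t)}{\theta(t)}=\prod_{m\text{ odd}}\left(\frac{1+t^m}{1-t^m}\right)^2 .$$

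Each of these products has infinitely many factors. Every factor is at least $1$ on $(0,1)$ and has a pole at $t=1$. So each product grows faster than any power of $(1-t)^{-1}$. This contradiction proves (ii). ∎

**Remark 3.4.** We have $\rho_N=1+(\log16)/N+O(N^{-2})$, and the order $1/N$ is optimal in Theorem 1.3(i). Take generators $x_1,\dots,x_{N-1},y$ and all monomial relations $x_{i_1}\cdots x_{i_{N-1}}y$. The relations do not overlap, so the algebra is $N$-Koszul of global dimension two. The only positive zero of $c_A=1-Nt+(N-1)^{N-1}t^N$ is $1/(N-1)$. Therefore $n/\gamma(A)=1+1/(N-1)$.

## 4. Cubic relations on two generators

The result of this section needs no growth hypothesis.

**Theorem 4.1.** *If $A$ is $3$-Koszul of finite global dimension and $n=2$, then $c_A(t)$ is one of*

$$1-2t,\qquad 1-2t+t^3,\qquad 1-2t+2t^3-t^4 .$$

Let $A=T(V)/(R)$ be such an algebra, and put $r=\dim R$ and $w=\dim W_4$. The main step is to show that $w<r$ whenever $r\ge1$.

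### 4.1. Elementary facts

For $\xi\in V^*$, let $\partial_\xi$ and $\partial'_\xi$ be the maps $V^m\to V^{m-1}$ that contract $\xi$ with the first and the last tensor factor, respectively. Both send $W_4=VR\cap RV$ into $R$. For $g\in V^2$ put

$$\operatorname{first}(g)=\{\partial'_\xi g:\xi\in V^*\},\qquad \operatorname{last}(g)=\{\partial_\xi g:\xi\in V^*\}.$$

These are the smallest subspaces of $V$ such that $g\in\operatorname{first}(g)\otimes\operatorname{last}(g)$.

**(F) Finiteness.** *There is no infinite sequence of nonzero vectors $v_1,v_2,\ldots\in V$ with $v_iv_{i+1}v_{i+2}\in R$ for all $i$. In particular, $R$ contains no cube $v^3\neq0$.*

Otherwise $0\ne v_1\cdots v_m\in W_m$ for all $m$.

**(G) Gluing.** *If $v\in V$ and $g,g'\in V^2$ satisfy $g'v\in R$ and $vg\in R$, then $\operatorname{last}(g')\,v\,\operatorname{first}(g)\subset R$.*

Indeed $g'vg\in VRV$ by (3). Now contract the first and last factors.

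**(P) Powers.** *If $0\ne f\in V^m$ and $fu=vf$ for nonzero $u,v\in V$, then $f\in kv^m$.*

Indeed $fu^m=v^mf$. Now compare the first $m$ factors.

We also use the standard normal forms for one quadratic relation.

**(Q)** *Over an algebraically closed field, a nonzero homogeneous quadratic $q\in k\langle X,Y\rangle$ is, up to a scalar and a linear change of variables, one of*

$$Y^2,\quad XY\quad(\text{rank one}),\qquad XY-\lambda YX\ \ (\lambda\ne0),\quad XY-YX-Y^2\quad(\text{rank two}).$$

*Except when $q=Y^2$, the monomials $Y^iX^j$ form a basis of $k\langle X,Y\rangle/(q)$. In rank two this algebra is a domain.*

Finally, put $a_m=\dim A_m$. Since $c_A$ is a nonconstant polynomial, $h_A$ is not a polynomial. As $A$ is generated in degree one, it follows that $a_m>0$ for all $m$. From (2) we compute

$$\begin{aligned}a_3&=8-r, & a_4&=16-4r+w,\\ a_5&=32-12r+4w, & a_6&=64-32r+r^2+12w-\dim W_6 .\end{aligned} \tag{7}$$

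Extending the field changes neither the hypotheses nor $c_A$. So for the rest of this section we assume that $k$ is algebraically closed.

### 4.2. The inequality $w<r$

**Lemma 4.2.** *If $w\ge r\ge1$, then $w=r\le3$, and there is an $r$-dimensional subspace $P\subset V^2$ with $R\subset PV\cap VP$.*

*Proof.* We claim that $\partial_\xi:W_4\to R$ is injective for some $\xi$. Suppose not. Given $0\ne v\in V$, choose $\xi$ with kernel $kv$. Then $W_4$ contains a nonzero tensor $vf$. Contracting its last factor shows that

$$\text{for every }0\ne v\in V\text{ there is }0\ne g\in V^2\text{ with }vg\in R. \tag{8}$$

Also, $\partial'_\eta:W_4\to R$ has a nonzero kernel for some $\eta\ne0$. This is clear if $w>r$. If $w=r$, then $\det\partial'_\eta$ is a binary form of degree $r\geq1$ in $\eta$, so it has a nontrivial zero. As before, we obtain a nonzero element $g'v\in R$ with $v\in V$.

By (8) and (G), $R$ contains a nonzero tensor $v_1v_2v_3$. Given $0\neq v_iv_{i+1}v_{i+2}\in R$, apply (8) to $v_{i+2}$, and then apply (G) with $g'=v_iv_{i+1}$. This produces $v_{i+3}\ne0$ with $v_{i+1}v_{i+2}v_{i+3}\in R$. Continuing in this way contradicts (F), and the claim is proved.

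Hence $w=r$, and some $\partial_\xi:W_4\to R$ is bijective. By symmetry some $\partial'_\eta:W_4\to R$ is bijective too. The inequality $a_5>0$ gives $r\le3$.

Put $P_0=\partial_\xi R$. Then

$$R=\partial_\xi W_4\subset\partial_\xi(RV)=P_0V.$$

It follows that $\partial'_\eta R\subset P_0$, and so

$$R=\partial'_\eta W_4\subset\partial'_\eta(VR)\subset VP_0 .$$

Since $\dim P_0\le r$, we can enlarge $P_0$ to the required space $P$. ∎

**Lemma 4.3.** *If $r\ge1$, then $w<r$.*

*Proof.* Suppose not, and take $P$ as in Lemma 4.2. Let $C=T(V^*)/(P^\perp)$, where $(V^*)^m$ is paired with $V^m$ factor by factor. Then

$$C_m^*=\bigcap_{i+2+j=m}V^iPV^j,\qquad R\subset C_3^*.$$

*Case 1: $r\le2$.* Choose a basis of $V^*$ and a degree-lexicographic order. Regard the $r$ normal quadratic monomials of $C$ as the edges of a directed graph on the two basis letters. The paths in this graph span $C$.

A directed graph on two vertices with $r\le 2$ distinct edges has at most $r$ paths of length two. Indeed, for $r=2$ the graph consists of two loops, or a $2$-cycle, or a loop and one other edge.

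Since $\dim C_3\ge\dim R=r$, equality holds. So $R=C_3^*$, and the paths of length two are linearly independent in $C$. By the diamond lemma [Bg], the paths then form a basis of $C$ in every positive degree. A path of length two on two vertices repeats a vertex, so the graph contains a cycle. Hence $W_m=C_m^*\ne0$ for all $m\ge3$, contradicting finite global dimension.

In the remaining cases $r=3$, so $P^\perp=kq$ for a single quadratic $q$. Choose a basis $X,Y$ of $V^*$ in which $q$ has a normal form from (Q). Let $x,y$ be the dual basis of $V$.

*Case 2: $r=3$ and $q\ne Y^2$.* Here $\dim C_m=m+1$. So $R$ is the annihilator in $C_3^*$ of one nonzero element $z\in C_3$, and

$$W_m=\bigl(C/(z)\bigr)_m^*\qquad(m\ge3).$$

Since $w=3$ and $\dim C_4=5$, we have $\dim(C_1z+zC_1)=2$.

We check that $C_1z$ and $zC_1$ both have dimension two. This is clear if $C$ is a domain. Otherwise $q=XY$; write $z=\sum_{i=0}^3z_iY^iX^{3-i}$. Neither $x^3$ nor $y^3$ lies in $R$, so $z_0\ne0$ and $z_3\ne0$. Then $Xz=z_0X^4$ and $Yz$ are independent, and so are $zY=z_3Y^4$ and $zX$.

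Thus $C_1z=zC_1$, and $(z)=zC$. For every $m\ge3$ this gives

$$\dim W_m\ge\dim C_m-\dim C_{m-3}=3,$$

again contradicting finite global dimension.

*Case 3: $r=3$ and $q=Y^2$.* Here $P=xV+Vx$. Since $R\subset PV$, the map $\partial_Y$ sends the three-dimensional space $R$ into the two-dimensional space $xV$. So $R$ contains a nonzero element $xg$. Moreover $g\in P$, because $R\subset VP$. By symmetry, $R$ contains a nonzero element $g'x$ with $g'\in P$.

Write $g=ux+\lambda xy$ with $u\in V$ and $\lambda\in k$. Suppose that $x\notin\operatorname{first}(g)$. Then $\lambda=0$, so $0\ne xux\in R$. Gluing $xux$ to itself by (G) gives $uxu\in R$. The sequence $x,u,x,u,\ldots$ then contradicts (F).

So $x\in\operatorname{first}(g)$, and by symmetry $x\in\operatorname{last}(g')$. Now (G) gives $x^3\in R$, contradicting (F). ∎

### 4.3. Proof of Theorem 4.1

If $r=0$, then $c_A=1-2t$. Otherwise $w<r$ by Lemma 4.3, and $a_5>0$ gives $3r\le7+w$. Therefore

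$$(r,w)\in\{(1,0),\ (2,0),\ (2,1),\ (3,2)\}.$$

- If $(r,w)=(1,0)$, then $c_A=1-2t+t^3$.
- If $(r,w)=(2,0)$, then $c_A=1-2t+2t^3$. The coefficients of $1/c_A$ begin $1,2,4,6,8,8,4,-8$, which is impossible.
- If $(r,w)=(3,2)$, then $a_6=1-\dim W_6$ by (7). So $W_6=0$ and $c_A=1-2t+3t^3-2t^4$. The coefficients of $1/c_A$ begin $1,2,4,5,6,4,1,-6$, which is impossible.
- If $(r,w)=(2,1)$, write $W_4=k\omega$. If $W_5=\omega V\cap V\omega$ were nonzero, (P) would give $\omega\in kv^4$ for some $v\neq0$. Then $v^3\in R$, contradicting (F). So $W_5=0$ and $c_A=1-2t+2t^3-t^4$. ∎

## 5. The classification

The field $k$ is again arbitrary.

**Proof of Theorem 1.1, (a)$\Rightarrow$(b).** The polynomial $c_A$ has no zero in $D_1$. So $c_A=\prod_i(1-\alpha_it)$ with all $|\alpha_i|\le1$. The coefficients of $h_A$ are therefore bounded by those of $(1-t)^{-\deg c_A}$. Theorem 1.3(ii) now gives $N=3$ and $n=2$.

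The first two polynomials in Theorem 4.1 vanish at $1/2$ and at $(\sqrt5-1)/2$, respectively. Hence

$$c_A=1-2t+2t^3-t^4=(1-t)^2(1-t^2), \tag{9}$$

and $\operatorname{gldim}A=3$. ∎

This already proves Corollary 1.2 for AS regular algebras. It remains to identify the $3$-Koszul algebras satisfying (9). Facts (F), (G) and (P) hold for them over any field.

**Lemma 5.1.** *A $3$-Koszul algebra satisfying (9) is AS regular, or is isomorphic to $A_g$ for some nonzero quadratic $g$.*

*Proof.* Let $W_4=k\omega$. In a basis $x_1,x_2$ of $V$, write $\omega=\sum_{i,j} x_iM_{ij}x_j$ with $M_{ij}\in V^2$. The elements $f_i=\sum_jM_{ij}x_j$ and $f'_j=\sum_ix_iM_{ij}$ lie in $R$.

Suppose that $f_1,f_2$ and $f'_1,f'_2$ are both bases of $R$. The left resolution of $k$ is then given by right multiplication by matrices:

$$0\to A\xrightarrow{(x_1,\,x_2)}A^2\xrightarrow{\ M\ }A^2\xrightarrow{(x_1,\,x_2)^T}A .$$

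Applying $\operatorname{Hom}_A(-,A)$ gives exactly the right resolution of $k$, written in the basis $f'_1,f'_2$ of $R$. So the condition on $\operatorname{Ext}_A^i(k,A)$ holds. By (9), $A$ has polynomial growth, so it is AS regular.

Otherwise, we claim that $\omega=xgy$ for some $x,y\in V$ and $g\in V^2$. By symmetry we may assume that $f_1,f_2$ are dependent, so that $\omega=xf$ with $f\in R$. Let $U=\{\partial'_\eta f:\eta\in V^*\}$. Then $xU\subset R$. If $\dim U=2$, then $R=xU$. Since $f\in R$, this forces $U=xV$, and so $x^3\in R$, contradicting (F). Hence $\dim U=1$, which proves the claim.

The elements $xg$ and $gy$ lie in $R$. They are independent by (P) and (F), so they span $R$. It remains to show that $x$ and $y$ are independent.

Suppose not. Then $R=\langle xg,gx\rangle\subset xV^2+V^2x$, and (G) gives

$$\operatorname{last}(g)\,x\,\operatorname{first}(g)\subset R.$$

So $\operatorname{last}(g)=kx$ or $\operatorname{first}(g)=kx$. By symmetry assume the former, and write $g=ux$. Then $R\subset V^2x$ and $xxu\in R$. Thus $u\in kx$ and $x^3\in R$, contradicting (F). ∎

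**Lemma 5.2.** *If $g$ is admissible, then the elements $y^ig^lx^j$ with $i,l,j\ge0$ form a basis of $A_g$. Moreover $A_g$ is $3$-Koszul and satisfies (9).*

*Proof.* Consider the words in the three symbols $x,y,g$ that do not contain $xy$. These are the products $m_0\,g\,m_1\,g\cdots g\,m_l$ in which each $m_s$ has the form $y^ix^j$. By admissibility and induction on degree, they span $k\langle x,y\rangle$. Their generating function is

$$\frac{(1-t)^{-2}}{1-t^2(1-t)^{-2}}=\frac1{1-2t},$$

so they form a basis.

If $b,b'$ are basis words, then so are $b\,xg\,b'$ and $b\,gy\,b'$. Hence the ideal $(xg,gy)$ is exactly the span of the basis words containing $xg$ or $gy$. The remaining words are the $y^ig^lx^j$. This proves the first assertion. It also shows that $A=A_g$ has $h_A=(1-t)^{-2}(1-t^2)^{-1}$, and that right multiplication by $x$ is injective on $A$.

Put $R=\langle xg,gy\rangle$, which has dimension $8-\dim A_3=2$. Consider the complex

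$$0\to A\otimes k\,xgy\to A\otimes R\to A\otimes V\to A\to k\to0 .$$

It is exact at $k$, $A$ and $A\otimes V$, as for any presentation. The first map sends $a\otimes xgy$ to $ax\otimes gy$, so it is injective. By the formula for $h_A$, the Euler characteristic vanishes in every degree. So the complex is exact at $A\otimes R$ too. ∎

**Lemma 5.3.** *If $A=A_g$ is $3$-Koszul and satisfies (9), then $g$ is admissible.*

*Proof.* Here $W_4=k\,xgy$. The maps $A\otimes W_4\to A\otimes R$ and $W_4\otimes A\to R\otimes A$ are injective. So right multiplication by $x$ and left multiplication by $y$ are injective on $A$. Put $B=k\langle x,y\rangle/(g)=A/AgA$.

*Suppose that $g=uv$ has rank one.* The relations $uvy=0$ and $xuv=0$, together with the injectivity just noted, show that $u\notin ky$ and $v\notin kx$. Also $u$ and $v$ are independent. Otherwise $xuu$ and $uuy$ would lie in $R$, and (G) would give $u^3\in R$.

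Thus $\dim B_m=m+1$. For $m\ge2$, every word in $u,v$ of length $m$ that begins with $u$ and ends with $v$ contains $uv$, so $uB_{m-2}v=0$. Since $V=ky+ku=kx+kv$, we get $B_m=yB_{m-1}+B_{m-1}x$ for all $m\ge1$. By induction the $m+1$ monomials $y^ix^{m-i}$ span $B_m$, so they form a basis.

*Suppose that $g$ has rank two.* By (Q), applied over the algebraic closure, $B$ is a domain with $\dim B_m=m+1$. Assume that $g$ is not admissible. Let $m$ be minimal such that the monomials $y^ix^{m-i}$ are dependent in $B$. A dependence relation must involve $y^m$, since otherwise we could cancel $x$ on the right.

In degrees below $m$, the monomials $y^ix^j$ span $B$. Using $xg=gy=0$ and induction on degree, we conclude that the elements $y^ig^lx^j$ span $A$ in degrees below $m$, and that those with $l\ge1$ span $AgA$ in degrees up to $m$.

So in $A$ the element $y^m$ is a linear combination of the other elements $y^ig^lx^j$ of degree $m$. Multiplying on the right by $g$ gives a relation

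$$\sum_{l=0}^L\lambda_l\,y^{m-2l}g^{l+1}=0,\qquad\lambda_0=1,\quad\lambda_L\ne0. \tag{10}$$

Cancel $y^{m-2L}$ on the left, and then multiply on the left by $g$. This gives $g^{L+2}=0$. Since $g\neq0$ in $A$, there is $s\ge1$ with $g^s\ne0$ and $g^{s+1}=0$. Multiplying (10) on the right by $g^{s-1}$ gives $y^mg^s=0$. This contradicts the injectivity of left multiplication by $y$. ∎

**End of the proof of Theorem 1.1.** Lemmas 5.1 and 5.3 give (b)$\Rightarrow$(c). Lemma 5.2 and the definition of AS regularity give (c)$\Rightarrow$(a).

Let $A=A_g$ with $g$ admissible. By Lemma 5.2, $A$ is $3$-Koszul of global dimension three. It is not a domain, since $xg=0$. It is not AS regular, since $\operatorname{Ext}^3_A(k,A)\cong A/xA$ has dimension greater than one. Finally, the basis in Lemma 5.2 shows that $\sum_{j\ge0}Agx^j$ is an infinite direct sum of nonzero left ideals, and that $\sum_{i\ge0}y^igA$ is an infinite direct sum of nonzero right ideals. So $A$ is neither left nor right noetherian. ∎
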